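\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Compactifying Kwasik--Schultz manifolds]{Compactifying the
Kwasik--Schultz manifolds by collapsing a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gu proved that the open $4$-manifolds of Kwasik and Schultz, whose ends
have no collars, admit $\cZ$-compactifications.  We give a short proof.
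We collapse the cone on an acyclic continuum which lies both in a
cross-section of the end and, with contractible complement, in $S^3$.
One application of the proper $s$-cobordism theorem identifies the
resulting end with the given one.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact metric ANR and let $Z\subset X$ be closed.  If
$U-Z\hookrightarrow U$ is a homotopy equivalence whenever $U\subset X$ is
open, then $Z$ is a \emph{$\cZ$-set}, and $X$ is a
\emph{$\cZ$-compactification} of $X-Z$ with \emph{$\cZ$-boundary} $Z$.

Fix $\alpha\in L_4^h(C_2;1)$ which transfers to the generator of
$L_4^h(1)$.  From $\alpha$, Kwasik and Schultz \cite{KS88} obtain an
integral homology $3$-sphere $\Sigma$ with a free involution, and an
equivariant cobordism from $\Sigma$ to itself.  A bi-infinite stack of
these cobordisms is a twice-punctured $4$-sphere with a free involution.
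Let $M_\alpha$ be its orbit manifold, and let $Q=\Sigma/C_2$.  We reprove
the main theorem of \cite{Gu26}.

\begin{theorem}[Gu]\label{Th: main}
Both ends of $M_\alpha$ have closed neighborhoods with finite-dimensional
compact ANR $\cZ$-compactifications, and $M_\alpha$ itself has one of
covering dimension at most four.

At each end the $\cZ$-boundary can be taken to be $Z=Q/C$ for a connected
\v{C}ech-acyclic continuum $C\subset Q$.  This $Z$ is an integral homology
$3$-manifold, is not an ANR, and satisfies $\Sh(Z)=\Sh(\mathbb RP^3)$.
\end{theorem}

As Gu observed, this settles a question of Guilbault and Tinsley
\cite[p.~285]{GT03}.

\begin{corollary}[Gu]\label{Cor: main}
An open $4$-manifold can be $\cZ$-compactifiable without being
pseudo-collarable.
\end{corollary}

Here $\Sh$ denotes shape.  Homology manifolds are understood in the usual
sense for spaces which need not be ANRs \cite[Ch.~V]{Bre97}: the local
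Borel--Moore groups $\varinjlim_{U\ni z}H^{BM}_k(U;\mathbb Z)$ are those
of $\mathbb R^3$.  The definition in \cite{Gu26} says ``singular'' instead,
and this needs correcting.  The excision used there is valid for
Borel--Moore (Steenrod) homology, and we obtain the same groups.  With
singular homology the last sentence of the theorem is false for
\emph{every} choice of $C$.  We prove this in the appendix, on which
nothing else depends.

The idea of the proof is as follows.  We find an acyclic continuum $C$ in
a handlebody $H_0\subset Q$ such that every neighborhood of $C$ carries
$\pi_1\Sigma$.  We also place $H_0$ in $S^3$ so that $S^3-C$ is
contractible.  Glue $D^4$ to a collar of $Q$ along $H_0$, and let $F$ be
the radial cone on $C$.  The deleted neighborhoods of $F$ retract radially
to $S^3-C$, so collapsing $F$ gives a $\cZ$-compactification.  An explicit
proper $h$-cobordism then shows that the end we have compactified is the
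Kwasik--Schultz end.

The plan of collapsing a cell-like cap on $C$ is Gu's.  So are the use of
residual solvability in Proposition~\ref{Prop: boundary} and the device,
in Lemma~\ref{Lemma: ladder}, of placing commutator words in successive
slabs.  Continua like $C$ go back to Case and Chamberlin \cite{CC60}, and
Daverman and Tinsley \cite{DT86} used them to carry perfect groups.  Our
cobordism adapts the one used to recognize Euclidean space in
\cite{Sie68,Fre82}.  What is new is that the cap can be a straight cone,
and that the two ends can be compared directly.  The cone replaces the
Kwasik--Schultz $2$-handlebody, its cocore disks, and the nested $4$-balls
of \cite{Gu26}, together with the theory of cell-like maps.  The cobordism
replaces the weak end theorem and the classification of weak collars.  The
shape of $Z$ then requires no computation.

Section~2 records what we need about $M_\alpha$.  Section~3 builds and
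collapses the cone, and Section~4 compares the ends.

\section{The Kwasik--Schultz blocks}

We use only these facts from
\cite[proof of Thm.~2.1, pp.~448--449, and Cor.~3.4]{KS88}.  The manifold
$M_\alpha$ is a stack $\bigcup_{j\in\mathbb Z}T_j$ of copies of a compact
cobordism $T$ from $Q$ to $Q$.  The double cover of $T$ has an equivariant
homotopy equivalence to $S^3\times I$, with the antipodal action, which has
degree one on both boundary copies of $\Sigma$.  The Rochlin invariant of
$\Sigma$ is nonzero.

Thus $K=\pi_1\Sigma$ has index two in $\pi_1Q$ and is finitely generated,
perfect and nontrivial.  Homology with coefficients in $R=\mathbb Z[C_2]$
will mean integral homology of the corresponding double covers.  Put
\[
        E_i=\bigcup_{j\ge i}T_j,\qquad E=E_0,\qquad \partial E=Q.
\]
The facts above are symmetric, so everything we prove about $E$ holds for
the other half of $M_\alpha$ as well.

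\begin{lemma}\label{Lemma: stack}
The inclusions $E_{i+1}\hookrightarrow E_i$ are homotopy equivalences and
$E\simeq\mathbb RP^3$.  Moreover, $\pi_1E=\pi_1Q/K$ and $H_*(E,Q;R)=0$.
\end{lemma}

\begin{proof}
In the double cover each block is simply connected, and both of its
boundary inclusions are homology isomorphisms.  By van Kampen and
Mayer--Vietoris, any union of consecutive blocks is simply connected, and
its homology is carried isomorphically by each boundary copy of $\Sigma$
of those blocks.  By Whitehead's theorem, inclusions between such unions
are homotopy equivalences, upstairs and hence downstairs.  Finally,
$T\simeq\mathbb RP^3$.
\end{proof}

\section{A conical cap}

Write $S^3=(\mathbb C\times\mathbb R)\cup\{\infty\}$.  A \emph{perforated
box} is a set $P\times[a,b]$, where $P\subset\mathbb C$ is a rectangle with
finitely many rectangular holes.  Call a handlebody $H\subset S^3$
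\emph{standard} if some homeomorphism of $S^3$ takes it to a perforated
box.  Then $S^3-H$ has the homotopy type of a graph.

\begin{lemma}[Ladder lemma]\label{Lemma: ladder}
Let $H\subset S^3$ be standard, and let $w_1,\dots,w_m$ lie in the
commutator subgroup of $\pi_1H$.  There is a standard handlebody
$H'\subset\Int H$ such that the image of $\pi_1H'$ in $\pi_1H$ is
$\langle w_1,\dots,w_m\rangle$ and the inclusion
$S^3-H\hookrightarrow S^3-H'$ is null-homotopic.
\end{lemma}

\begin{proof}
We may assume that $H=P\times[-1,m+1]$ and that the segment $[0,1]$ lies
in $\Int P$.  Choose a polygonal path
$\gamma:\mathbb R\to\Int P-\{0\}$ which equals $1$ at the integers and
outside $[0,m]$, and for which the loop $\gamma_j=\gamma|[j-1,j]$
represents $w_j$.  Then
\[
        \sigma(z,t)=(\gamma(t)z,\,t)
\]
defines a homeomorphism of $S^3$.  Let $\Lambda$ be the planar ladder
formed by the boundaries of the squares $S_j=[0,1]\times[j-1,j]$,
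$1\le j\le m$.  The map $\sigma$ fixes the rungs and the rail
$\{0\}\times[0,m]$, and it takes the other rail to the graph of $\gamma$.
Hence $\sigma(\Lambda)\subset\Int H$, and $\sigma(\partial S_j)$ represents
$w_j$.  After a permutation of coordinates, a thin rectangular
neighborhood of $\Lambda$ is a perforated box.  Let $H'$ be its image
under $\sigma$.

Both complements have the homotopy type of graphs, so it remains to show
that $\pi_1(S^3-H)$ dies in $S^3-H'\simeq S^3-\sigma(\Lambda)$.  This group
is generated by the vertical lines $\{a\}\times\mathbb R$, one through each
hole of $P$, regarded as loops based at $\infty$.  Take $a$ generic.  Under
$\sigma^{-1}$ such a line becomes
\[
        t\longmapsto(a/\gamma(t),\,t).
\]
The group $\pi_1(S^3-\Lambda)$ is free on generators $\mu_1,\dots,\mu_m$
dual to the squares, and a loop spells its word by its signed crossings
with them.  Since $t$ increases, our loop spells
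$\mu_1^{n_1}\cdots\mu_m^{n_m}$, where $n_j$ is its intersection number with
$S_j$.  Now $a/\gamma(t)\in[0,1]$ exactly when $\gamma(t)$ lies on the ray
$\{sa:s\ge1\}$.  So $\pm n_j$ is the winding number of $\gamma_j$ about
$a$.  This is zero, because $\gamma_j$ is null-homologous in $P$.
\end{proof}

\begin{proposition}\label{Prop: continuum}
There are a handlebody $H_0\subset Q$, an embedding $H_0\subset S^3$, and
handlebodies $H_{i+1}\subset\Int H_i$ with intersection $C$, such that:
\begin{enumerate}[(a)]
\item the image of $\pi_1H_i$ in $\pi_1Q$ is $K$;
\item the image of $\pi_1H_{i+1}$ lies in the commutator subgroup of
$\pi_1H_i$;
\item $C$ is a \v{C}ech-acyclic continuum and $S^3-C$ is contractible.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H_0$ be a regular neighborhood of a wedge of circles in $Q$
representing generators of $K$.  It lifts to $\Sigma$, so it is
orientable, and we identify it with a perforated box in $S^3$.  Suppose
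that $H_i$ is standard and satisfies (a).  Since $K$ is perfect and
finitely generated, finitely many elements of the commutator subgroup of
$\pi_1H_i$ map to generators of $K$.  Apply Lemma~\ref{Lemma: ladder} to
them to obtain $H_{i+1}$.  This gives (a) and (b).

By (b), the maps $H^1(H_i)\to H^1(H_{i+1})$ vanish with any constant
coefficients, so the continuum $C$ is \v{C}ech-acyclic.  The manifold
$S^3-C$ is the increasing union of the open sets $S^3-H_i$, each
null-homotopic in the next.  It is therefore contractible.
\end{proof}

\subsection{Collapsing the cone}

Form the compact $4$-manifold
\[
        A=D^4\cup_{H_0}\bigl(Q\times[1,2]\bigr)
\]
by gluing $H_0\subset S^3$ to $H_0\times\{1\}$, and identify $Q$ with the
boundary component $Q\times\{2\}$.  Extend the polar coordinates of $D^4$
by writing $rx=(x,r)$ for $x\in H_0$ and $1\le r\le2$.  For $i\ge1$ put
$\epsilon_i=2^{-i}$ and
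\begin{align*}
 F&=\{rx: x\in C,\ 0\le r\le2\},\\
 O_i&=\{rx: x\in\Int H_i,\ 0\le r\le2\}
       \cup\{rx: x\in S^3,\ 0\le r<\epsilon_i\}.
\end{align*}
The sets $O_i$ form a basis of open neighborhoods of the cone $F$.  Moving
$r$ linearly to $0$ contracts $O_i$.  Moving $r$ linearly to $\epsilon_i/2$
deformation retracts both $O_i-F$ and $O_i-(F\cup Q)$ onto a copy of
$S^3-C$.  Hence
\begin{equation}\label{Eq: contractible}
        O_i,\quad O_i-F\quad\text{and}\quad O_i-(F\cup Q)
        \quad\text{are contractible.}
\end{equation}
Put
\[
        Y=A/F,\qquad Z=Q/C\subset Y,\qquad W=Y-Z=A-(F\cup Q),
\]
and let $p\in Z$ be the image of $F$.  We use the following case of a
criterion of Bestvina and Mess \cite[Prop.~2.1]{BM91}.

\begin{theorem}\label{Th: BM}
Let $X$ be a finite-dimensional compact metrizable space, and let
$Z\subset X$ be a closed set such that $X-Z$ is an ANR.  Suppose that each
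point of $Z$ has arbitrarily small open neighborhoods $U$ with $U-Z$
nonempty and contractible.  Then $X$ is an ANR and $Z$ is a $\cZ$-set.
\end{theorem}

\begin{proposition}\label{Prop: quotient}
The pair $(Y,Z)$ satisfies the hypotheses of Theorem~\ref{Th: BM}, and
$\dim Y=4$.
\end{proposition}

\begin{proof}
The space $Y$ is compact and metrizable, and $Y-\{p\}$ is a $4$-manifold.
So $\dim Y=4$ by the countable sum theorem.  The points of $Z-\{p\}$ are
boundary points of this manifold and have half-ball neighborhoods.  At $p$
use the neighborhoods $O_i/F$ and \eqref{Eq: contractible}.
\end{proof}

\subsection{The boundary $Q/C$}

\begin{proposition}\label{Prop: boundary}
$Z$ is an integral homology $3$-manifold, and it is not an ANR.
\end{proposition}

\begin{proof}
Away from $p$, the space $Z$ is a $3$-manifold.  The quotient map
$\Int H_i\to(\Int H_i)/C$ is proper and has acyclic fibers.  By the
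Vietoris--Begle theorem it induces isomorphisms on compactly supported
cohomology, and hence on Borel--Moore homology.  By Poincar\'e duality the
$k$th local homology group at $p$ is therefore
\[
        \varinjlim H_k^{BM}(\Int H_i)\cong\varinjlim H^{3-k}(H_i)
        =\check H^{3-k}(C).
\]
This is $\mathbb Z$ for $k=3$ and zero otherwise.

Suppose that $Z$ is an ANR.  Then it is locally contractible, so some
$H_j/C$ contracts in $H_0/C$.  For every $k$, the image of $\pi_1H_j$ then
dies in $\pi_1(H_0/H_k)$.  It thus lies in the normal closure of the image
of $\pi_1H_k$ in $\pi_1H_0$.  By Proposition~\ref{Prop: continuum}(b), this
normal closure is contained in the $k$th derived subgroup.  The derived
series of a free group has trivial intersection, so $\pi_1H_j\to\pi_1H_0$
is trivial.  But $\pi_1H_j$ maps onto $K\ne1$.
\end{proof}

\section{Recognizing the Kwasik--Schultz end}

We need two standard theorems.  The first is the proper Whitehead theorem;
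see \cite{EH76} or \cite[\S17.1]{Geo08}.  It applies to manifolds because
they have the proper homotopy types of finite-dimensional locally finite
complexes.

\begin{theorem}\label{Th: Whitehead}
A proper map between connected one-ended manifolds is a proper homotopy
equivalence if it is a homotopy equivalence and induces isomorphisms on
all homotopy pro-groups at infinity, based along a proper ray.
\end{theorem}

The second is the five-dimensional proper $s$-cobordism theorem
\cite[\S7.3]{FQ90} for the good group $C_2$.  There is no torsion
obstruction, since
$\operatorname{Wh}(C_2)=\widetilde K_0(\mathbb Z[C_2])=0$; see
\cite{Sie70}.

\begin{theorem}\label{Th: s-cobordism}
Let $X$ be a connected one-ended topological cobordism between
$4$-manifolds $X_0$ and $X_1$ with compact boundary, which is a product
between their boundaries.  Suppose that both inclusions
$X_j\hookrightarrow X$ are proper homotopy equivalences, that
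$\pi_1X\cong C_2$, and that the fundamental group at infinity is stably
$C_2$.  Then $X\cong X_0\times[0,1]$.  In particular, $X_0\cong X_1$.
\end{theorem}

Attach the Kwasik--Schultz end to $A$, and put
\[
        N=A\cup_QE,\qquad D=F\cup E,\qquad\text{so that}\qquad W=N-D.
\]
Set $A_0=A$ and $A_i=O_i\cup\bigl(Q\times(2-\epsilon_i,2]\bigr)$ for
$i\ge1$.  Let
\[
        U_i=A_i\cup E,\qquad W_i=U_i-D=A_i-(F\cup Q).
\]
The sets $U_i$ are open neighborhoods of $D$ in $N$, with $U_0=N$ and
$W_0=W$.

\begin{lemma}\label{Lemma: neighborhoods}
For each $i\ge0$:
\begin{enumerate}[(a)]
\item $E\hookrightarrow U_i$ induces an isomorphism on $\pi_1$;
\item $W_i\hookrightarrow U_i$ is a homotopy equivalence;
\item $U_{i+1}\hookrightarrow U_i$ is homotopic rel $E$ to a map into $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $A_i$ is the union of a collar of $Q$ and a contractible set,
which meet in a copy of $H_i$ up to homotopy.  So
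$A_i\simeq Q\cup\operatorname{Cone}(H_i)$ rel $Q$, and
$\pi_1A_i=\pi_1Q/K$ by Proposition~\ref{Prop: continuum}(a).  By
Lemma~\ref{Lemma: stack} and van Kampen, both $A_i$ and $E$ include into
$U_i$ by isomorphisms on $\pi_1$.  This proves (a).

For (b), consider the inclusions
\[
        W_i\hookrightarrow A_i-F\hookrightarrow A_i\hookrightarrow U_i.
\]
The first only adds boundary points to a manifold, so it is a homotopy
equivalence.  So is the second, because $A_i$ is the union of the open
sets $A_i-F$ and $O_{i+1}$, while $O_{i+1}$ and the intersection
$O_{i+1}-F$ are contractible by \eqref{Eq: contractible}.  So is the third,
by Whitehead's theorem, since $H_*(U_i,A_i;R)\cong H_*(E,Q;R)=0$.

For (c), recall that $H_i$ has the homotopy type of a wedge of circles.  Up
to homotopy rel $E$, the space $U_i\simeq E\cup\operatorname{Cone}(H_i)$ is
thus obtained from $E$ by attaching $2$-cells.  By (a), the relative
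Hurewicz theorem in the universal cover gives
\[
        \pi_2(U_i,E)\cong H_2(U_i,E;R)\cong H_1(H_i)\otimes R,
\]
naturally in $i$.  By Proposition~\ref{Prop: continuum}(b), the map
$\pi_2(U_{i+1},E)\to\pi_2(U_i,E)$ is zero.  Hence the $2$-cells of
$U_{i+1}$ can be pushed into $E$ within $U_i$, rel their boundaries.
\end{proof}

\begin{proposition}\label{Prop: identification}
$W$ is homeomorphic to $N=A\cup_QE$.
\end{proposition}

\begin{proof}
The $5$-manifold
\[
        X=\bigl(N\times[0,1]\bigr)-\bigl(D\times\{0\}\bigr)
\]
is a cobordism from $W\times\{0\}$ to $N\times\{1\}$.  It is a product
between their boundaries, since $D$ misses $\partial N$.  The sets
\[
 \mathcal U_i=X\cap\Bigl(\bigl(U_i\times[0,\epsilon_i)\bigr)
        \cup\bigl(\Int E_i\times[0,1]\bigr)\Bigr),\qquad i\ge1,
\]
form a cofinal sequence of open neighborhoods of infinity in $X$.  The
projection $\mathcal U_i\to U_i$ is a homotopy equivalence, because
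$\mathcal U_i$ slides vertically onto $U_i\times\{\epsilon_i/2\}$.  The
same is true of $X\to N$.  By Lemma~\ref{Lemma: neighborhoods}(a), $X$ has
one end, and its fundamental group and its stable fundamental group at
infinity are both $C_2$.

Under projection, the inclusions of the bottom and top of $X$ become
$W\hookrightarrow N$ and the identity of $N$.  Both are homotopy
equivalences, by Lemma~\ref{Lemma: neighborhoods}(b).  On the neighborhoods
$\mathcal U_i$ they become
\[
        W_i\hookrightarrow U_i
        \qquad\text{and}\qquad
        \Int E_i\hookrightarrow E\hookrightarrow U_i .
\]
The maps on the left are homotopy equivalences.  On the right,
$\Int E_i\hookrightarrow E$ is a homotopy equivalence by
Lemma~\ref{Lemma: stack}, and the maps $E\hookrightarrow U_i$ induce
isomorphisms of homotopy pro-groups by
Lemma~\ref{Lemma: neighborhoods}(c).  By Theorem~\ref{Th: Whitehead}, $X$
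is a proper $h$-cobordism, and Theorem~\ref{Th: s-cobordism} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th: main}]
By Proposition~\ref{Prop: identification} we may regard each $E_i$ as a
closed neighborhood of infinity in $W$.  Then $\overline E_i=E_i\cup Z$ is
a compact neighborhood of $Z$ in $Y$.  By Proposition~\ref{Prop: quotient}
and Theorem~\ref{Th: BM}, it is a $\cZ$-compactification of $E_i$ of
dimension four.

Compactify the other half of $M_\alpha$ in the same way, and glue the two
compactified halves along their common cross-section $\partial E$.  The
result is compact and metrizable, and it is a $4$-manifold away from two
points, so it has dimension four.  Near each of the two copies of $Z$ it
agrees with $Y$.  By Theorem~\ref{Th: BM}, it is a $\cZ$-compactification
of $M_\alpha$.

The inclusions $E_i\hookrightarrow\overline E_i$ are homotopy equivalences.
By Lemma~\ref{Lemma: stack}, so are the inclusions
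$\overline E_{i+1}\hookrightarrow\overline E_i$.  Since
$Z=\bigcap_i\overline E_i$, continuity of shape gives
$\Sh(Z)=\Sh(\overline E_0)=\Sh(\mathbb RP^3)$.  The other properties of $C$
and $Z$ are Propositions~\ref{Prop: continuum}(c) and~\ref{Prop: boundary}.
\end{proof}

\begin{remark}
The cone can also be combined with the two theorems on ends used in
\cite{Gu26}, in place of Theorem~\ref{Th: s-cobordism}.  The $W_i$ have
finite homotopy type and group $C_2$, so \cite[\S11.9B]{FQ90} gives a weak
collar $V\subset W$, with $H_*(V,\partial V;R)=0$.  The compact manifold
$L=V\cup F\cup Q$ satisfies $H_*(L,V;R)\cong H_*(A,W;R)=0$.  By duality it
is an $R$-homology cobordism from $\partial V$ to $Q$.  The manifold $E$ is
itself a weak collar, since $T_j\cup T_{j+1}$ deformation retracts to
$T_{j+1}$.  By \cite[\S11.9C(3)]{FQ90}, the ends of $V$ and $E$ have
homeomorphic neighborhoods.  This suffices for the proof above, with $i$
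large.
\end{remark}

A \emph{pseudo-collar} is a manifold with compact boundary which
deformation retracts to its boundary and contains arbitrarily small
manifold neighborhoods of infinity that do the same.  A manifold is
\emph{pseudo-collarable} if some neighborhood of infinity is a
pseudo-collar.

\begin{proof}[Proof of Corollary~\ref{Cor: main}]
We follow \cite{Gu26}.  A $4$-dimensional pseudo-collar with stable good
fundamental group contains an open collar neighborhood of infinity
\cite[Prop.~2.3]{GT06}.  The ends of $M_\alpha$ have stable group $C_2$ and
admit no collars \cite[p.~449]{KS88}.  So $M_\alpha$ is the required
example.
\end{proof}

\appendix
\section{Singular homology}

This appendix justifies our reading of ``homology manifold''.  For related
examples, see Karimov and Repov\v{s} \cite{KR08}.

\begin{proposition}
Let $C\subset Q$ be any \v{C}ech-acyclic continuum, and let $p\in Z=Q/C$ be
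its image.  If the singular group $H_1(Z,Z-\{p\};\mathbb Z)$ vanishes, then
$Z$ is an ANR.
\end{proposition}

\begin{proof}
Let $V_k\cup\{p\}$, $k\ge0$, be a nested basis of connected open
neighborhoods of $p$, with $p\notin V_k$.  Each $V_k$ is connected, by
Alexander duality.  Let $G=\pi_1V_0$, and let $G_k$ be the normal closure
of the image of $\pi_1V_k$.  We claim that the sequence $G_k$ is eventually
constant.

Consider based loops $\lambda$ in $V_0\cup\{p\}$ which pass through $p$
exactly once.  Replacing a short arc about $p$ by a path in $V_k$ gives a
well-defined element of $G/G_k$.  So $\lambda$ has a class
$[\lambda]\in\varprojlim G/G_k$.  Suppose that $G_{k+1}\ne G_k$ infinitely
often.  For each such $k$ we may insert into $\lambda$, or omit, a loop of
$V_k$ not lying in $G_{k+1}$.  This produces uncountably many classes, so
some $[\lambda]$ is not in the image of the countable group $G$.

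By hypothesis and excision, there is a map $f$ from a compact oriented
surface to $V_0\cup\{p\}$ whose boundary consists of $\lambda$ and some
loops in $V_0$.  Let $S$ be the component of $f^{-1}(V_0)$ containing the
boundary line $\ell$ that corresponds to $\lambda-\{p\}$.  Choose a compact
connected subsurface $S'\subset S$ which contains all the genus and all the
boundary circles of $S$, and which meets $\ell$ in one arc through the base
point.  The boundary circle of $S'$ containing this arc gives an element
$g\in G$.  Given $k$, choose a larger such subsurface $S''$ with
$f(\overline{S-S''})\subset V_k$.  Its corresponding boundary circle
represents $[\lambda]$ in $G/G_k$.  Since $S'$ and $S''$ have the same
genus, the two circles differ by a planar surface whose other boundary
circles lie in the frontier of $S''$, and so map into $V_k$.  Thus
$[\lambda]=g$ in $G/G_k$ for every $k$.  This contradiction proves the
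claim.

The claim holds with any $V_j$ in place of $V_0$.  After passing to a
subsequence, each loop in $V_k$ therefore bounds a singular disk with holes
in $V_{k-1}$ whose other boundary loops lie in $V_{k+1}$.  Filling the
holes repeatedly contracts the loop in $V_{k-1}\cup\{p\}$.  A loop through
$p$ is made of a null sequence of excursions from $p$.  Joining the two
tails of an excursion by smaller and smaller paths cuts it into a null
sequence of loops missing $p$, each of which contracts as above.  Hence $Z$
is locally connected and locally simply connected.  Since $C$ is acyclic,
$Z$ is also locally connected in integral \v{C}ech homology in every
dimension.  By Hurewicz \cite{Hur35}, a compactum with these properties is
$LC^n$ for all $n$.  Being finite-dimensional, $Z$ is an ANR.
\end{proof}

\end{document}
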